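\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Db}{D^{b}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Odd-dimensional isolated hypersurface singularities that come from finite dimensional algebras are nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
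\maketitle

\begin{abstract}
Let $R$ be an isolated hypersurface singularity of odd dimension whose singularity category is equivalent to that of a finite dimensional algebra. Kalck, Klapproth and Pavic showed for ADE singularities, and in further cases where cluster-tilting objects exist, that $R$ has to be a node. We prove this in general, and also for isolated complete intersections and for proper connective dg algebras. In particular, an odd-dimensional projective variety with isolated complete intersection singularities and a tilting object is nodal. For an isolated complex complete intersection singularity of positive even dimension, an equivalence with a finite dimensional algebra forces type ADE. Both results are obtained by following the trace of Serre duality along filtrations of the kind used for the no loop conjecture.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic different from $2$. All categories and functors are $k$-linear. The singularity category $\Dsg$ of a noetherian ring or of a variety is the Verdier quotient of its bounded derived category by the perfect complexes. By an \textbf{isolated singularity} we mean a complete noetherian local $k$-algebra $R$ with residue field $k$ and of dimension $d\geq1$ which is regular on the punctured spectrum but is not regular. The \textbf{node} of dimension $d$ is $k[[x_0,\dots,x_d]]/(x_0^2+\dots+x_d^2)$.

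If a projective variety has a tilting object, then its singularity category is that of a finite dimensional algebra. This leads to the question which singularities are singularly equivalent to finite dimensional algebras. For hypersurfaces of odd dimension the only known example is the node, and the work of Kalck, Klapproth and Pavic \cite{KKP} suggests that there is no other.

The following was known.
\begin{itemize}
\item By Kn\"orrer periodicity \cite{Kno}, a node of odd dimension has the same singularity category as the self-injective algebra with two simple modules, connected quiver and radical square zero. An $A_n$-singularity of even dimension has the same singularity category as $k[x]/(x^{n+1})$.
\item Cyclic quotient surface singularities are singularly equivalent to finite dimensional algebras, by Kalck and Karmazyn \cite{KK}. Global versions are due to Karmazyn, Kuznetsov and Shinder \cite{KKS}.
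\item Kalck, Pavic and Shinder \cite{KPS} found a global obstruction in the negative $K$-group $K_{-1}$.
\item Kalck, Klapproth and Pavic \cite{KKP} excluded all odd-dimensional ADE singularities other than nodes, and many further isolated hypersurface singularities. They compare with Gorenstein algebras and look for loops and $2$-cycles in the quivers of cluster-tilting objects.
\end{itemize}

In this paper we settle the odd-dimensional problem for all isolated complete intersections. No cluster-tilting object is needed, the algebra need not be Gorenstein, and the equivalence need not lift to dg enhancements. We call a dg algebra $A$ \textbf{proper connective} if $H^*(A)$ is finite dimensional and $H^i(A)=0$ for $i>0$. Then $\Db(A)$ denotes the derived category of dg modules with finite dimensional total cohomology, and $\Dsg(A)$ its quotient by the perfect dg modules. Finite dimensional algebras are a special case.

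\begin{theorem}\label{main}
Let $R$ be a Gorenstein isolated singularity of dimension $d$, and assume that $R$ is a complete intersection or that $d\leq2$. Suppose that $\Dsg(R)$ is triangle equivalent to a direct factor of $\Dsg(A)$.
\begin{itemize}
\item[a)] If $d$ is odd and $A$ is a proper connective dg algebra, then $R$ is a node.
\item[b)] If $d$ is even, $A$ is a finite dimensional algebra and $k$ is uncountable of characteristic $0$, then $R$ is a hypersurface singularity of type ADE.
\end{itemize}
\end{theorem}

Together with the first item above, part a) is a complete classification in odd dimension. In even dimension type $A$ occurs; we do not decide whether the types $D$ and $E$ do.

Following \cite{KPS}, a \textbf{Kawamata decomposition} of a projective variety $X$ is a semiorthogonal decomposition into admissible subcategories
\[\Db(\operatorname{coh}X)=\langle\mathcal A,\mathcal B_1,\dots,\mathcal B_r\rangle,\]
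where $\mathcal A$ consists of perfect complexes and $\mathcal B_i\simeq\Db(A_i)$ for finite dimensional algebras $A_i$. A tilting object gives one with $\mathcal A=0$ and $r=1$.

\begin{cor}\label{geom}
Let $X$ be a projective variety of dimension $d$ with a Kawamata decomposition, and let $x$ be an isolated point of its singular locus. Assume that $\mathcal O_{X,x}$ is a complete intersection, or that it is Gorenstein and $d\leq2$.
\begin{itemize}
\item[a)] If $d$ is odd, then $x$ is a node. This remains true if the $A_i$ are proper connective dg algebras.
\item[b)] If $d$ is even and $k$ is uncountable of characteristic $0$, then $x$ is of type ADE.
\end{itemize}
\end{cor}

For example, a complex projective threefold with Gorenstein terminal singularities and a tilting object is nodal. The dg version of a) concerns the categorical absorptions of Kuznetsov and Shinder \cite{KS}, who absorb odd-dimensional nodes by the graded dual numbers with a generator of degree $-1$. No other isolated complete intersection singularity of odd dimension can be absorbed by a proper connective dg algebra.

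The theorem rests on a statement about algebras alone. A \textbf{trace of degree $e$} on a triangulated category is a family of linear maps $t_X\colon\Hom(X,X[e])\to k$ such that
\[t_X(gf)=t_Y(f[e]\,g)\qquad\text{for all } f\colon X\to Y,\ g\colon Y\to X[e].\]
No additivity on triangles is required. The trace is \textbf{non-degenerate at $X$} if $(\varphi,\alpha)\mapsto t_X(\alpha\varphi)$ is a perfect pairing between finite dimensional spaces $\End(X)$ and $\Hom(X,X[e])$.

\begin{prop}\label{key}
\begin{itemize}
\item[a)] If $A$ is a proper connective dg algebra, then every trace of degree $0$ on $\Dsg(A)$ vanishes on all nilpotent endomorphisms.
\item[b)] If $A$ is a finite dimensional algebra and $\operatorname{char}k=0$, then a trace of degree $1$ on $\Dsg(A)$ is non-degenerate at only countably many objects, up to isomorphism.
\end{itemize}
\end{prop}

The idea of the proof comes from the no loop conjecture. Lenzing \cite{Len} showed that a nilpotent element $\alpha$ of a noetherian ring $\Lambda$ of finite global dimension has trace zero by passing down the filtration $\alpha^i\Lambda$. Skorodumov \cite{Sko} replaced this by arbitrary \emph{$\alpha$-filtrations}, that is, filtrations with $\alpha M_i\subset M_{i+1}$, and chose them according to the situation; see also \cite{ILP}. In those papers the trace is that of Hattori and Stallings, and the difficulty is to have it defined on every $M_i$. We use the trace supplied by Serre duality on $\Dsg(R)$, which is defined on every object, and we allow $\alpha$ to have a degree.

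Thus an \textbf{$\alpha$-filtration} for a morphism $\alpha\colon X\to X[e]$ in a triangulated category consists of objects $X=X_0,\dots,X_n$ and morphisms
\[\alpha_i\colon X_i\to X_i[e],\qquad \iota_i\colon X_{i+1}\to X_i,\qquad \beta_i\colon X_i\to X_{i+1}[e]\]
such that
\[\alpha_0=\alpha,\qquad\alpha_i=\iota_i[e]\,\beta_i,\qquad\alpha_{i+1}=\beta_i\iota_i\qquad(0\leq i<n).\]
We call $\alpha_n$ its \textbf{remainder}. For $e=0$ this is the relation known as strong shift equivalence. By the definition of a trace,
\begin{equation}\label{tele}
t_X(\alpha)=t_{X_1}(\alpha_1)=\dots=t_{X_n}(\alpha_n).
\end{equation}

Our plan is the following. Serre duality and the cohomology operators of a complete intersection give a trace on $\Dsg(R)$, of degree $0$ if $d$ is odd and of degree $1$ if $d$ is even. In the first case we construct $\alpha$-filtrations for nilpotent endomorphisms, and conclude that certain endomorphism rings are semisimple. In the second case we construct them for the self-extensions tangent to a family of modules, and conclude that $\Dsg(R)$ contains no families.

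The first of the next two examples shows the argument in its simplest form, and the second shows its limits.

\begin{example}
Let $R=k[[u^2,u^3]]$ be the cusp. The stable endomorphism ring of the $R$-module $k[[u]]$ is $k[u]/(u^2)$. Serre duality gives a trace $t$ of degree $0$ that is non-degenerate on this ring, so $t(u)\neq0$. Suppose that $\Dsg(R)\simeq\Dsg(A)$ for a finite dimensional algebra $A$. Up to a shift, $u$ is then represented by a nilpotent endomorphism $\alpha$ of an $A$-module $M$. The submodules $\alpha^iM$ form an $\alpha$-filtration ending in $0$, and \eqref{tele} gives the contradiction $t(u)=0$.
\end{example}

\begin{example}
The complex weighted projective space $\mathbb P(1,1,1,3)$ has a tilting bundle by Kawamata \cite{Kaw}. Its singular point is isolated and Gorenstein of dimension $3$, but it is not a complete intersection. Serre duality gives a trace of degree $2$, and the cohomology operators that would lower this degree are not available. So the complete intersection hypothesis cannot be dropped for $d=3$.
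\end{example}

Section~2 provides the $\alpha$-filtrations for endomorphisms and reduces Corollary~\ref{geom} to Theorem~\ref{main}. Section~3 proves the theorem, treating the two parities of $d$ separately.

\section{The reduction to isolated singularities}
\subsection{Singularity categories of algebras}
Let $A$ be a proper connective dg algebra. We write $\Hom_{\sg}$ for morphisms in a singularity category, and $D^{\leq n}$ for the objects of $\Db(A)$ without cohomology in degrees above $n$. These subcategories define the standard $t$-structure. Since $\Hom(A[j],X)=H^{-j}(X)$, a perfect object $Q$ satisfies $\Hom(Q,D^{\leq-s})=0$ for $s\gg0$.

Let $X\in\Db(A)$. By killing the top cohomology repeatedly with shifted free modules, we obtain for each $s\geq0$ a triangle
\begin{equation}\label{syz}
P_s\longrightarrow X\xrightarrow{\ \delta_s\ }X^{(s)}\longrightarrow P_s[1].
\end{equation}
Here $X^{(s)}\in D^{\leq-s}$, and $P_s$ is an iterated extension of direct summands of objects $A^m[j]$ with $j<s$. In particular $\Hom(P_s,X^{(s)})=0$, and $\delta_s$ is invertible in $\Dsg(A)$. If $A$ is an algebra and $X=M$ is a module, we can take $X^{(s)}=\Omega^sM[s]$, where $\Omega^sM$ is an $s$-th syzygy. Over an algebra, every object of $\Dsg(A)$ is isomorphic to a shift of a module.

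For algebras, the next lemma is the description of $\Dsg(A)$ by Keller and Vossieck \cite{KV}.

\begin{lemma}\label{lift}
\begin{itemize}
\item[a)] Let $\varphi\in\End_{\sg}(X)$. For all $s\gg0$ there is an endomorphism $\psi$ of $X^{(s)}$ in $\Db(A)$ with $\psi\delta_s=\delta_s\varphi$ in $\Dsg(A)$.
\item[b)] If a morphism $u\colon Y\to X$ of $\Db(A)$ vanishes in $\Dsg(A)$, then $\delta_su=0$ in $\Db(A)$ for all $s\gg0$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Write $\varphi=w^{-1}u$ with morphisms $u,w\colon X\to Y$, where $w$ lies in a triangle $Q\to X\to Y\to Q[1]$ with $Q$ perfect. For $s\gg0$ we have $\Hom(Q,X^{(s)})=0$, so $\delta_s=vw$ for some $v$. Then $vu=\delta_s\varphi$ in $\Dsg(A)$. Since $\Hom(P_s,X^{(s)})=0$, we have $vu=\psi\delta_s$ for some $\psi$.

b) The morphism $u$ factors through a perfect object $Q$, and $\Hom(Q,X^{(s)})=0$ for $s\gg0$.
\end{proof}

\begin{lemma}\label{filt}
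Every endomorphism $\alpha$ in $\Dsg(A)$ has an $\alpha$-filtration whose remainder is an automorphism.
\end{lemma}
\begin{proof}
By Lemma~\ref{lift} a) it is enough to prove this for an endomorphism $\alpha$ of an object $X$ in $\Db(A)$. We use induction on $\dim H^*(X)$. If $\alpha$ is invertible, we take $n=0$.

Otherwise let $j$ be maximal such that $H^j(\alpha)$ is not bijective. Its cokernel $C$ is non-zero. The cone $Y$ of $\alpha$ lies in $D^{\leq j}$ and has $H^j(Y)=C$. Let $\pi$ be the composite $X\to Y\to C[-j]$. Then $\pi\alpha=0$, and $H^j(\pi)$ is surjective. Complete $\pi$ to a triangle
\[X_1\xrightarrow{\ \iota_0\ }X\xrightarrow{\ \pi\ }C[-j]\longrightarrow X_1[1].\]
We get $\alpha=\iota_0\beta_0$ for some $\beta_0\colon X\to X_1$, and $\dim H^*(X_1)=\dim H^*(X)-\dim C$. Now apply the induction hypothesis to $\alpha_1=\beta_0\iota_0$.
\end{proof}

Given an $\alpha$-filtration with $e=0$, put $\iota=\iota_0\cdots\iota_{n-1}$ and $\beta=\beta_{n-1}\cdots\beta_0$. From $\beta_i\alpha_i=\alpha_{i+1}\beta_i$ and $\iota_i\alpha_{i+1}=\alpha_i\iota_i$ we obtain
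\begin{equation}\label{shift}
\iota\beta=\alpha^n,\qquad\beta\alpha^j\iota=\alpha_n^{\,n+j}\quad(j\geq0).
\end{equation}
As a first application we recover a fact proved for artin algebras by Chen \cite{Che}.

\begin{cor}\label{idem}
Idempotents split in $\Dsg(A)$.
\end{cor}
\begin{proof}
Let $\alpha\neq1$ be idempotent, and choose a filtration as in Lemma~\ref{filt}. Then $n\geq1$. By \eqref{shift} we have $\alpha_n^{n+2}=\alpha_n^{n+1}$, so $\alpha_n=1$. Hence $\beta\iota=1$ and $\iota\beta=\alpha$.
\end{proof}

\subsection{Removing the global geometry}
Let $R$ be a Gorenstein isolated singularity of dimension $d$. The category $\Dsg(R)$ is the stable category of maximal Cohen--Macaulay $R$-modules \cite{Buc}. It is Hom-finite and idempotent complete. By Auslander's duality \cite{Aus} there are bifunctorial isomorphisms
\begin{equation}\label{serre}
\Hom_{\sg}(X,Y)\cong\Hom_k\bigl(\Hom_{\sg}(Y,X[d-1]),k\bigr).
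\end{equation}

Corollary~\ref{geom} follows from Theorem~\ref{main} and the next lemma, whose argument is essentially that of \cite{KPS}.

\begin{lemma}\label{global}
Let $X$ have a Kawamata decomposition, where the $A_i$ may be proper connective dg algebras. Let $x$ be an isolated point of the singular locus such that $R=\widehat{\mathcal O}_{X,x}$ is Gorenstein. Then $\Dsg(R)$ is a direct factor of $\Dsg(A_1\times\dots\times A_r)$.
\end{lemma}
\begin{proof}
An object $P$ of a triangulated category is called homologically finite if, for each object $Y$, the space $\Hom(P,Y[i])$ vanishes for almost all $i$. In $\Db(\operatorname{coh}X)$ these objects are the perfect complexes. The same holds in $\Db(A_i)$, as one sees from minimal resolutions. A semiorthogonal decomposition into admissible subcategories passes to the quotients by the homologically finite objects \cite[Propositions 1.10 and 1.11]{Orl06}. Therefore
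\[\Dsg(X)=\langle\cD_1,\dots,\cD_r\rangle\qquad\text{with }\cD_i\simeq\Dsg(A_i).\]
By Corollary~\ref{idem}, the idempotent completion of $\Dsg(X)$ has a semiorthogonal decomposition with the same components.

Up to direct summands, $\Dsg(X)$ is generated by objects supported on the singular locus, and it depends only on the formal neighbourhood of that locus \cite{Orl11}; see also \cite{KMV}. So the idempotent completion is a product $\cT\times\cT'$ with $\cT\simeq\Dsg(R)$. Each $\cD_i$ is closed under direct summands, and hence is the product of $\cD_i\cap\cT$ and $\cD_i\cap\cT'$. The categories $\cD_i\cap\cT$ form a semiorthogonal decomposition of $\cT$, which is orthogonal by \eqref{serre}. Thus $\cT=\prod_i(\cD_i\cap\cT)$ is a direct factor of $\prod_i\cD_i\simeq\Dsg(\prod_iA_i)$.
\end{proof}

\section{The proof for isolated singularities}
\subsection{Preparations}
From now on $R$ is as in Theorem~\ref{main}. Since $R$ is Gorenstein, the natural map
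\begin{equation}\label{tate}
\Ext^i_R(X,Y)\longrightarrow\Hom_{\sg}(X,Y[i])
\end{equation}
is bijective for $i\gg0$, for any two objects $X,Y$ of $\Db(R)$ \cite{Buc}.

If $R$ is a complete intersection, write $R=k[[x_1,\dots,x_N]]/(f_1,\dots,f_c)$, where the $f_j$ form a regular sequence of power series of order at least two. We need the following facts from \cite{Eis,Sjo,AS}; see also \cite[Sections 9 and 10]{Avr}.
\begin{itemize}
\item[(C1)] There are natural transformations $\chi_1,\dots,\chi_c\colon\mathrm{id}\to[2]$ on $\Db(R)$ which commute with the shift. They define a central action of $S=k[\chi_1,\dots,\chi_c]$ on $\Db(R)$ and on $\Dsg(R)$.
\item[(C2)] $\Ext_R^*(k,k)$ is a finitely generated free graded $S$-module.
\item[(C3)] If $c=1$, then $\chi_1$ is invertible on every object of $\Dsg(R)$. Moreover, $\Ext_R^*(k,k)$ is the graded Clifford algebra over $k[\chi_1]$ generated by $k^N$ in degree one, with relations $v^2=q(v)\chi_1$. Up to sign, $q$ is the quadratic part of $f_1$.
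\end{itemize}

Let $e\in\{0,1\}$ be congruent to $d-1$ modulo $2$.

\begin{lemma}\label{trace}
Suppose that $\Dsg(R)$ is a direct factor of $\Dsg(A)$. Then there is a trace $t$ of degree $e$ on $\Dsg(A)$ with the following properties.
\begin{itemize}
\item[a)] If $d\leq2$ or $R$ is a hypersurface, then $t$ is non-degenerate at every object of $\Dsg(R)$.
\item[b)] If $R$ is a complete intersection, then $t$ is non-degenerate at every object of $\Dsg(R)$ on which $\chi_1$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tr_X$ be the linear form on $\Hom_{\sg}(X,X[d-1])$ that corresponds to $\mathrm{id}_X$ under \eqref{serre}. By naturality, the pairing \eqref{serre} is given by
\[(f,g)\longmapsto\tr_X(gf)=\tr_Y(f[d-1]\,g).\]
So $\tr$ is a trace of degree $d-1$ on $\Dsg(R)$ which is non-degenerate everywhere. For $d\leq2$ we take $t=\tr$.

For $d\geq3$ the ring $R$ is a complete intersection. Write $d-1=e+2m$, and put
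\[t_X(\alpha)=\tr_X(\chi_1^m\alpha)\qquad\text{for }\alpha\colon X\to X[e].\]
This is a trace because $\chi_1^m$ is a natural transformation. It is non-degenerate at $X$ whenever $\chi_1$ is invertible on $X$. By (C3), this condition always holds for a hypersurface.

Finally, we pull $t$ back along the projection $\Dsg(A)\to\Dsg(R)$.
\end{proof}

In higher codimension we test the trace on Koszul objects, the usual means of realizing support varieties. If $\chi_1$ is invertible on $X$ and $c\geq2$, we denote by $\nu$ the element $\chi_2\chi_1^{-1}$ of $\End_{\sg}(X)$. It is central, and it is preserved by isomorphisms between such objects.

\begin{lemma}\label{koszul}
Let $R$ be a complete intersection with $c\geq2$, and let $a\in k$ and $l\geq1$. There is an object $X(a,l)$ of $\Dsg(R)$ on which $\chi_1$ is invertible, and such that $\nu$ acts on $\Hom_{\sg}(X(a,l),k[i])$ with minimal polynomial $(z-a)^l$ for infinitely many $i>0$. For all $i\gg0$, this space is annihilated by $(\nu-a)^l$.
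\end{lemma}
\begin{proof}
Let $X\in\Db(R)$, and let $g\in S$ be homogeneous and a non-zero divisor on $\Ext^*_R(X,k)$. The long exact sequence shows that the cone $X'$ of $g$ on $X$ satisfies
\[\Ext^*_R(X',k)\cong\Ext_R^*(X,k)/g\Ext_R^*(X,k)\]
as $S$-modules, up to a shift of degrees.

Start with $k$ and take successive cones of $(\chi_2-a\chi_1)^l,\chi_3,\dots,\chi_c$. Call the result $X(a,l)$. By (C2), $\Ext_R^*(X(a,l),k)$ is a non-zero finitely generated free graded module over
\[k[\chi_1,\chi_2]/\bigl((\chi_2-a\chi_1)^l\bigr).\]
Hence the cone $Y$ of $\chi_1$ on $X(a,l)$ has finite dimensional $\Ext^*_R(Y,k)$, and so $Y$ is perfect. This means that $\chi_1$ is invertible on $X(a,l)$ in $\Dsg(R)$. The statements about $\nu$ follow from the description of $\Ext_R^*(X(a,l),k)$ and from \eqref{tate}.
\end{proof}

\subsection{The case of odd dimension}
Here $A$ is a proper connective dg algebra and $e=0$.

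\begin{proof}[Proof of Proposition~\ref{key} a)]
Let $\alpha$ be a nilpotent endomorphism of $X$ in $\Dsg(A)$. Choose an $\alpha$-filtration as in Lemma~\ref{filt}. Its remainder $\alpha_n$ is invertible, and it is nilpotent by \eqref{shift}. So $X_n=0$, and \eqref{tele} gives $t_X(\alpha)=0$.
\end{proof}

\begin{cor}\label{semisimple}
If a trace of degree $0$ on $\Dsg(A)$ is non-degenerate at $X$, then $\End_{\sg}(X)$ is semisimple.
\end{cor}
\begin{proof}
Let $\alpha$ lie in the radical of this finite dimensional algebra. For every $\varphi$ the product $\alpha\varphi$ is nilpotent, so $t_X(\alpha\varphi)=0$. Hence $\alpha=0$.
\end{proof}

\begin{lemma}\label{oddhyp}
If $d$ is odd and $\Dsg(R)$ is a direct factor of $\Dsg(A)$, then $R$ is a hypersurface.
\end{lemma}
\begin{proof}
We distinguish two cases.
\begin{itemize}
\item[i)] $R$ is a complete intersection. Suppose that $c\geq2$, and let $X=X(0,2)$. By Lemma~\ref{trace} b) and Corollary~\ref{semisimple}, the algebra $\End_{\sg}(X)$ is semisimple. So its central element $\nu$ acts diagonalizably on every module. But by Lemma~\ref{koszul} there is a module on which $\nu$ has minimal polynomial $z^2$, a contradiction.

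\item[ii)] $d=1$. By Lemma~\ref{trace} a) and Corollary~\ref{semisimple}, the algebra $\End_{\sg}(k\oplus k[i])$ is semisimple for every $i$. Let $m_j$ and $m_j'$ be the ranks of the idempotents belonging to $k$ and to $k[i]$ in its $j$-th matrix factor. Then
\[\dim\Hom_{\sg}(k,k[i])=\sum_jm_jm_j'\leq\tfrac12\sum_j\bigl(m_j^2+m_j'^{\,2}\bigr)=\dim\End_{\sg}(k).\]
By \eqref{tate} the Betti numbers of $k$ are bounded. A local ring with this property is a hypersurface \cite[Section 8.1]{Avr}.\qedhere
\end{itemize}
\end{proof}

The following is part a) of Theorem~\ref{main}.

\begin{prop}
If $d$ is odd and $\Dsg(R)$ is a direct factor of $\Dsg(A)$, then $R$ is a node.
\end{prop}
\begin{proof}
By Lemma~\ref{oddhyp} we have $c=1$ and $N=d+1\geq2$. By (C3) and \eqref{tate},
\[\bigoplus_i\Hom_{\sg}(k,k[i])=\Ext^*_R(k,k)[\chi_1^{-1}].\]
So $\End_{\sg}(k)$ is the even part $C_0$ of the Clifford algebra $C_0\oplus C_1$ of $q$. It is semisimple by Lemma~\ref{trace} a) and Corollary~\ref{semisimple}.

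Suppose that $v\neq0$ lies in the radical of $q$. Then $v^2=0$, and $v$ anticommutes with $C_1$. Hence $vC_1$ is an ideal of $C_0$ with square zero. It is non-zero, since it contains $vw$ for any $w\in k^N$ not proportional to $v$. This is impossible. Thus $q$ is non-degenerate, and $R$ is a node by the formal Morse lemma.
\end{proof}

\subsection{The case of even dimension}
Now $A$ is a finite dimensional algebra with radical $J$, the characteristic of $k$ is $0$, and $e=1$. Modules are finite dimensional left modules. We identify $\Ext^1_A(M,M')$ with the space of derivations $A\to\Hom_k(M,M')$ modulo the inner ones. This identification is functorial in $M$ and $M'$.

\begin{lemma}\label{lower}
Let $M=M_0\supset M_1\supset\dots\supset M_n=0$ be submodules. Suppose that $\alpha\in\Ext_A^1(M,M)$ is represented by a derivation $D$ with $D(A)M_i\subset M_{i+1}$ for all $i<n$. Then $t_M(\alpha)=0$ for every trace $t$ of degree $1$ on $\Dsg(A)$.
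\end{lemma}
\begin{proof}
By restriction, $D$ defines classes $\alpha_i\in\Ext^1_A(M_i,M_i)$ and $\beta_i\in\Ext^1_A(M_i,M_{i+1})$. Together with the inclusions $\iota_i\colon M_{i+1}\to M_i$ they form an $\alpha$-filtration with remainder $0$. Now use \eqref{tele}.
\end{proof}

Let $\Rep_n$ be the affine variety of $A$-module structures on $k^n$. A morphism from a variety $Z$ to $\Rep_n$ gives a family of modules $M_z$, $z\in Z$. A tangent vector $v\in T_zZ$ gives a deformation of $M_z$ over $k[\varepsilon]/(\varepsilon^2)$, and so a class $\xi_v\in\Ext^1_A(M_z,M_z)$, which depends linearly on $v$. The tangent space of the $\mathrm{GL}_n$-orbit of $M_z$ consists of the inner derivations. Hence $\xi_v=0$ if and only if the image of $v$ is tangent to this orbit. This is Voigt's lemma.

\begin{lemma}\label{tangent}
Suppose that $\dim J^iM_z$ is constant on $Z$ for every $i$. Then $t_{M_z}(\xi_v\psi)=0$ for all $z\in Z$, $v\in T_zZ$ and $\psi\in\End_A(M_z)$, and for every trace $t$ of degree $1$ on $\Dsg(A)$.
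\end{lemma}
\begin{proof}
Put $M=M_z$, and let $\widetilde M$ be its deformation along $v$. Since $Z$ is reduced and the ranks are constant, the spaces $J^iM_z$ form subbundles. So $J^i\widetilde M$ is a $k[\varepsilon]$-direct summand of $\widetilde M$ which reduces to $J^iM$.

Write $A=E\oplus J$ with a semisimple subalgebra $E$. The layers $J^i\widetilde M/J^{i+1}\widetilde M$ are free over $k[\varepsilon]$, and therefore projective over $E[\varepsilon]$. Hence there is an $E[\varepsilon]$-linear isomorphism $\widetilde M\cong M\otimes k[\varepsilon]$ which lifts the identity and maps $J^i\widetilde M$ onto $J^iM\otimes k[\varepsilon]$. Under it, an element $a\in A$ acts as $a+\varepsilon D(a)$, where $D$ is a derivation representing $\xi_v$. We have $D(E)=0$ and $D(J)J^iM\subset J^{i+1}M$.

The class $\xi_v\psi$ is represented by $a\mapsto D(a)\psi$, and $\psi$ preserves each $J^iM$. So Lemma~\ref{lower} applies to the radical filtration of $M$.
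\end{proof}

To take syzygies in families, we use the exact functor $\Omega M=\ker(A\otimes_kM\to M)$. Choose a complement $\bar A$ of $k\cdot1$ in $A$. The map $a\otimes m\mapsto a\otimes m-1\otimes am$ identifies $\Omega M$ with $\bar A\otimes_kM$, and the structure constants of $\Omega M$ are then polynomials in those of $M$. So a family $M_z$ gives families $\Omega^sM_z$, that is, morphisms
\[\rho_s\colon Z\to\Rep_{n_s},\qquad n_s=n(\dim A-1)^s.\]
The class attached to $v$ in the family $\rho_s$ is $\Omega^s\xi_v$.

\begin{lemma}\label{kill}
If $\xi\in\Ext^1_A(M,M)$ vanishes in $\Dsg(A)$, then $\Omega^s\xi=0$ in $\Ext^1_A(\Omega^sM,\Omega^sM)$ for all $s\gg0$.
\end{lemma}
\begin{proof}
The morphism $\delta_s\colon M\to\Omega^sM[s]$ comes from an exact sequence of exact functors, so
\[(\Omega^s\xi)[s]\,\delta_s=\pm\,\delta_s[1]\,\xi.\]
The right hand side vanishes for $s\gg0$ by Lemma~\ref{lift} b). Composition with $\delta_s$ is the dimension shifting isomorphism $\Ext_A^1(\Omega^sM,\Omega^sM)\cong\Ext_A^{s+1}(M,\Omega^sM)$. Hence $\Omega^s\xi=0$.
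\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} b)]
If $t$ is a trace, then so is each of its shifts $t^{j}$, defined by $t^j_X(\alpha)=t_{X[j]}(\alpha[j])$. Non-degeneracy is invariant under isomorphism, and every object is isomorphic to a shift of a module.

Suppose that the assertion is false. After replacing $t$ by a shift, we find an $n$ with the following property. Call a point of $\Rep_n$ \emph{good} if $t$ is non-degenerate at the corresponding module. Then the good points represent uncountably many isomorphism classes of $\Dsg(A)$. Let $Z\subset\Rep_n$ be minimal among the closed subsets whose good points represent uncountably many classes. Then $Z$ is irreducible, and its good points are not contained in a countable union of proper closed subsets.

For $s\geq0$ consider the morphism
\[\mu_s\colon\mathrm{GL}_{n_s}\times Z\to\Rep_{n_s},\qquad(g,z)\mapsto g\cdot\rho_s(z).\]
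The rank of its differential at $(g,z)$ does not depend on $g$. Let $U_s\subset Z$ be the set of smooth points at which this rank and all the numbers $\dim J^i\Omega^sM_z$ take their generic values. It is open and dense. Choose a good point $z$ which lies in every $U_s$, and put $M=M_z$.

The algebra $\End_{\sg}(M)$ is finite dimensional. By Lemma~\ref{lift} a), applied to a basis, there is an $s$ such that for $L=\Omega^sM$ the map
\[\End_A(L)\to\End_{\sg}(L)\]
is surjective. Since $L[s]\cong M$ in $\Dsg(A)$, the trace $t^s$ is non-degenerate at $L$. Lemma~\ref{tangent}, applied to the family $\rho_s$ on $U_s$, gives
\[t^s_L(\Omega^s\xi_v\circ\psi)=0\qquad\text{for all }v\in T_zZ,\ \psi\in\End_A(L).\]
Therefore $\Omega^s\xi_v$ vanishes in $\Dsg(A)$ for every $v$. By Lemma~\ref{kill}, applied to a basis of $T_zZ$, there is an $r\geq s$ such that $\Omega^r\xi_v=0$ in $\Ext^1_A(\Omega^rM,\Omega^rM)$ for every $v$.

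It follows that the image of the differential of $\mu_r$ at $(1,z)$ is the tangent space of the orbit $O$ of $\rho_r(z)$. Let $W$ be the closure of the image of $\mu_r$. Since $z\in U_r$ and $\operatorname{char}k=0$, generic smoothness gives $\dim W=\dim O$. As $W$ is irreducible and $O$ is locally closed, $O$ is open in $W$. So $\rho_r^{-1}(O)$ is a non-empty open subset of $Z$. For $z'$ in this subset we have
\[M_{z'}\cong\Omega^rM_{z'}[r]\cong\Omega^rM[r]\cong M\qquad\text{in }\Dsg(A).\]
Thus the good points of its complement still represent uncountably many classes. This contradicts the minimality of $Z$.
\end{proof}

It remains to deduce part b) of Theorem~\ref{main}.

\begin{prop}
Let $k$ be uncountable of characteristic $0$. If $d$ is even and $\Dsg(R)$ is a direct factor of $\Dsg(A)$, then $R$ is a hypersurface singularity of type ADE.
\end{prop}
\begin{proof}
Let $t$ be the trace of Lemma~\ref{trace}. There are three cases.
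\begin{itemize}
\item[i)] $R$ is a complete intersection with $c\geq2$. By Lemma~\ref{koszul} the objects $X(a,1)$, $a\in k$, are pairwise non-isomorphic, and $t$ is non-degenerate at all of them. This contradicts Proposition~\ref{key} b).

\item[ii)] $R$ is a hypersurface. Then $t$ is non-degenerate at every object of $\Dsg(R)$. So $R$ has only countably many maximal Cohen--Macaulay modules up to isomorphism. By the theorem of Buchweitz, Greuel and Schreyer \cite{BGS}, see also \cite[Chapters 9 and 14]{LW}, such a hypersurface is of type ADE, $A_\infty$ or $D_\infty$. The last two are not isolated singularities.

\item[iii)] $d=2$. Again $R$ has only countably many maximal Cohen--Macaulay modules. The ring $R$ is normal, and its reflexive modules of rank one are among these. So its divisor class group is countable.

We recall the standard argument that $R$ is then rational, see \cite{Lip}. Let $Y\to\Spec R$ be a resolution. If $H^1(Y,\mathcal O_Y)\neq0$, then by the theorem on formal functions some thickening $F$ of the exceptional curve has $H^1(F,\mathcal O_F)\neq0$. The Picard scheme of $F$ is then smooth of positive dimension, so $\Pic F$ is uncountable. The restriction $\Pic Y\to\Pic F$ is surjective, because $R$ is complete and the fibres have dimension at most one. The class group of $R$ is the quotient of $\Pic Y$ by the subgroup generated by the exceptional components. It would therefore be uncountable.

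So $R$ is rational and Gorenstein, which means that it is a rational double point. These are the surface singularities of type ADE.\qedhere
\end{itemize}
\end{proof}

\end{document}
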